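# Matching Classical Bounds for the Guided Local Hamiltonian Problem, and Worst-Case Short-Time Mean Values

Claude

*Autonomous unpublished manuscript*

**Abstract.** How precisely can a classical computer estimate a ground-state energy from a guiding state? We answer this for bounded-degree Hamiltonians and guiding states that are superpositions of polynomially many product states. For overlap $\gamma$ and absolute error $\epsilon$, we give a deterministic algorithm with runtime $\mathrm{poly}(n)\exp[O(\ln^2(2/\gamma)/\epsilon)]$. It needs no spectral gap, symmetry or geometry. We then show that this exponent is essentially optimal, assuming that certain shallow quantum circuits take exponential time to simulate. The reductions are unconditional. The main one encodes a shallow circuit on $w$ qubits in a ground state with a constant gap, whose overlap with a product state is about $e^{-\sqrt w}$. Under these assumptions, polynomial classical time ends at $\epsilon\approx1/\log n$ for constant overlap, and overlap $1/n$ costs about $n^{\log n}$ time at constant error. The same method computes signed mean values of global observables after a short constant time, in the worst case.

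---

**Introduction—** The guided local Hamiltonian (GLH) problem asks for the ground-state energy of $H$, given a state that overlaps the ground state. It is BQP-complete at inverse-polynomial error [2,3] and classically easy at error proportional to $\|H\|$ [2,4]. Between these lies absolute error of order one, the scale of a single interaction.

Wu, Zhang, Wang and Yuan [1] proposed a polynomial-time algorithm for this regime. It requires constant overlap, a constant gap and particle-number conservation, and it rests on an average-case algorithm for dynamics. They place quantum advantage at inverse-polynomial overlap or error. Related work [5] asks whether inverse-polynomial overlap can be handled classically or faces an intrinsic obstruction.

In this paper we show that one quantity, $\ln^2(2/\gamma)/\epsilon$, governs the classical cost. The table lists the consequences. Its lower bounds use Hypotheses A and B below and hold for every $\delta>0$. A quantum computer needs only polynomial time in every row [6].

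| Overlap $\gamma$ | Error $\epsilon$ | Our algorithm | Lower bound |
|---|---|---|---|
| constant | $1/\log n$ | $\mathrm{poly}(n)$ | |
| constant | $1/(\log n)^{1+\delta}$ | $n^{O((\log n)^{\delta})}$ | superpolynomial (A) |
| $e^{-\sqrt{\log n}}$ | constant | $\mathrm{poly}(n)$ | |
| $1/n$ | constant | $n^{O(\log n)}$ | $n^{(\log n)^{1-\delta}}$ (B) |

**Hamiltonian Dynamics Mean Value—** We consider $H=\sum_Xh_X$ on $n$ sites of constant dimension, with $\|h_X\|\le1$. Each support $X$ has at most $q$ sites, and each site lies in at most $\mathfrak d$ supports. Here $q,\mathfrak d\ge2$ are constants, and we set
$$\tau=\big(e^3\,\mathfrak d\,q^24^q\big)^{-1}.$$
Input states are unit vectors $|\psi\rangle=\sum_{r=1}^Ra_r|x_r\rangle$, where the $|x_r\rangle$ are arbitrary normalized product states. Write $A=\sum_r|a_r|$. The $R$-configuration states of Ref. [1] have $A\le\sqrt R$.

**Problem 1** (Mean value). Let $H^{(1)},\dots,H^{(L)}$ be a constant number of Hamiltonians on a common family of supports. Let $U=\prod_le^{-iH^{(l)}t_l}$ and $O=O_1\otimes\cdots\otimes O_n$ with $\|O_j\|\le1$. Estimate $\langle\psi|U^\dagger OU|\psi\rangle$ to additive error $\epsilon$.

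Cluster expansions require every single-site overlap to stay away from zero, which fails for general Pauli observables. We show that the sites with small overlap are either logarithmically few, in which case they can be summed over, or so many that the answer is negligible.

**Theorem 1.** *If $\sum_l|t_l|\le\tau/2$, every instance of Problem 1 can be solved deterministically in time $\mathrm{poly}(n,R,A,1/\epsilon)$.*

**Guided Local Hamiltonian Problem—** Let $E_0$ be the ground-state energy of $H$.

**Problem 2** (GLH). Let $\gamma,\epsilon\in(0,1]$. Given that $|\psi\rangle$ has weight at least $\gamma$ on the eigenvalues in $[E_0,E_0+\epsilon/2]$, estimate $E_0$ to additive error $\epsilon$.

The usual promise $|\langle\psi|\phi_0\rangle|^2\ge\gamma$ for a ground state $\phi_0$ is a special case. Our algorithm computes $\langle\psi|e^{-\beta H}|\psi\rangle$ very accurately for $\beta\le\tau$ only. A Chebyshev polynomial in $e^{-\tau H/m}$ combines these values into a filter for the edge of the spectrum.

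**Theorem 2.** *Problem 2 can be solved deterministically in time*
$$\mathrm{poly}(n,R,A)\,\exp\!\big[O(\ln^2(2/\gamma)/\epsilon)\big].$$

For the converse, consider circuits of two-qubit gates with arbitrary connectivity, acting on $|0^w\rangle$. Each hypothesis below says that, for some depth bound $d(w)=w^{o(1)}$ and every $\delta>0$, the stated task has no bounded-error classical algorithm of runtime $2^{O(w^{1-\delta})}$.

**Hypothesis A.** Decide whether a circuit of depth $d(w)$ accepts with probability at least $2/3$ or at most $1/3$.

**Hypothesis B.** We are given a bounded-occurrence 3-CNF formula on $w$ variables with a unique satisfying assignment. We are also given a circuit of depth $d(w)$ that outputs this assignment with probability at least $2/3$. Find the assignment.

Hypothesis B implies Hypothesis A. Both are fine-grained assumptions in the spirit of Ref. [17], and exponential black-box separations of both kinds are known [18,19]. Hypothesis B is strong, and we know of no standard conjecture that implies it.

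Our reductions use a *collective clock*. Each gate has its own clock, and a tree loosely ties these clocks together. They all tick in parallel, so $M$ gates are traversed diffusively in time about $M$, against $M^2$ for a sequential clock. The initial state of the clock is exactly a product state.

**Theorem 3** (Informal). *Under Hypothesis A, for every $\delta>0$ there are $q,\mathfrak d$ for which Problem 2 cannot be solved in time $\mathrm{poly}(n)\exp[O(\epsilon^{-(1-\delta)})]$. This holds for a product guiding state with $\gamma=1/4$ and a unique ground state with gap at least $\epsilon$.*

To trade overlap for precision, we lower the energy of the final clock position by $\eta$. The ground state then decays only as roughly $e^{-\sqrt{M\eta}}$ towards the initial position.

**Theorem 4** (Informal). *Under Hypothesis B, for every $\delta>0$ there are $q,\mathfrak d$ for which Problem 2 cannot be solved in time*
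$$\mathrm{poly}(n)\exp\!\big[O\big((\ln^2(2/\gamma)/\epsilon)^{1-\delta}\big)\big].$$
*This holds already for constant $\epsilon$, a product guiding state, and a unique ground state with a constant gap.*

**Discussion and Outlook—** Theorem 2 removes the gap, symmetry and failure probability from the GLH results of Ref. [1], and extends polynomial time to $\epsilon=1/\log n$. Theorems 3 and 4 show, conditionally, that neither the factor $1/\epsilon$ nor the square in $\ln^2(2/\gamma)$ can be polynomially improved. They answer the question of Ref. [5] under Hypothesis B. Under Hypothesis A, superpolynomial quantum advantage already occurs at inverse-polylogarithmic error.

Three limitations remain. Theorem 1 covers only times below a constant threshold. The constants $q,\mathfrak d$ in the lower bounds depend on $\delta$. Finally, the hard instances are not geometrically local, so lattices may admit faster algorithms.

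---

# Supplementary Information

## Appendix A: Comparison to related results

**Energy estimation.** The runtime in Ref. [1] is polynomial in $n$ with degree $\exp[O(\Delta^{-1}\sqrt{\log(1/\epsilon\gamma)})]$, where $\Delta$ is the gap. Its success probability comes from averaging over random stabilizer inputs, whereas GLH inputs are fixed. We use none of its theorems.

Zhang, Wu and Yuan [5] introduced the use of imaginary-time cluster expansions for GLH, and we follow that idea. They assume a gap, and they need either $\epsilon$ above a fixed constant or $\gamma\ge1/2$ on a lattice. Le Gall's algorithm [4] allows more general guiding states, but its bound is exponential in $n$ at constant absolute error. Ref. [12] assumes instead that the ground state has small $\ell_1$-norm.

**Mean values.** Wild and Alhambra [7] treat local observables and short-time Loschmidt echoes. Huang, Wang and Wu [10] treat global observables and long-range couplings, for a time window that closes as any single-site expectation tends to zero. Theorem 1 has no such condition. For constant-depth circuits, signed mean values are computable in two dimensions [8], and output probabilities on arbitrary graphs [9].

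**Clocks.** We build on the Feynman–Kitaev construction [13], space-time clocks [14] and weighted clocks [15]. Ref. [16] reduces the number of clock qubits for fine-grained purposes. The properties we need are different: bounded degree, a nearly inverse-linear gap and a product initial state.

## Appendix B: Short-time amplitudes

All arithmetic below uses polynomially many bits in $n$ and the logarithm of the inverse target error. We use the following result.

**Fact 1** (Mann and Minko [11], Sec. III). *Fix $\mathfrak d,q\ge2$ and a multihypergraph of degree at most $\mathfrak d$ and rank at most $q$. Give each connected edge set $S$ a complex weight $\omega(S)$, computable in time $e^{O(|S|)}$, with $|\omega(S)|\le\big(e^3\mathfrak d\binom q2\big)^{-|S|}$. Consider the sum, over all collections of vertex-disjoint connected edge sets, of the product of their weights. It can be computed deterministically to relative error $\delta$ in time $\mathrm{poly}(n,1/\delta)$.*

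**Lemma 1.** *Let $G=\prod_le^{z_lH_l}$ have a constant number of factors, where the $H_l$ share a family of supports, $z_l\in\mathbb C$ and $\sum_l|z_l|\le\tau$. Put $N=\prod_l\|e^{z_lH_l}\|$. For product states $x,y$, one can compute $\langle x|G|y\rangle$ to additive error $\delta N$ deterministically in time $\mathrm{poly}(n,1/\delta)$.*

*Proof.* Let $B=\{j:|\langle x_j|y_j\rangle|<1/2\}$.

*Step 1: large $B$.* We use a conjugation of Combes–Thomas type [22]. Let
$$P=\bigotimes_{j\in B}\Big(|x_j\rangle\langle x_j|+\tfrac12\big(1-|x_j\rangle\langle x_j|\big)\Big).$$
Then $\langle x|P=\langle x|$ and $\|P|y\rangle\|\le(7/16)^{|B|/2}\le(2/3)^{|B|}$. Only terms meeting $B$ change under conjugation, so $PH_lP^{-1}=H_l+V_l$ with $\|V_l\|\le(2^q+1)\mathfrak d|B|$. Since $H_l$ is Hermitian, the Trotter formula gives $\|e^{z(H_l+V_l)}\|\le\|e^{zH_l}\|e^{|z|\|V_l\|}$. Using $\tau(2^q+1)\mathfrak d\le0.1$,
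$$|\langle x|G|y\rangle|=|\langle x|(PGP^{-1})P|y\rangle|\le Ne^{0.1|B|}(2/3)^{|B|}\le N(3/4)^{|B|}.$$
If $(3/4)^{|B|}\le\delta$, output zero. Otherwise $4^{|B|}\le\delta^{-5}$.

*Step 2: small $B$.* The amplitude equals $\mathrm{Tr}\big[G\bigotimes_j|y_j\rangle\langle x_j|\big]$. For $j\in B$ write
$$|y_j\rangle\langle x_j|=\big(|y_j\rangle\langle x_j|+|x_j\rangle\langle x_j|\big)-|x_j\rangle\langle x_j|.$$
This gives $2^{|B|}$ terms $\pm\mathrm{Tr}[G\sigma]$ with $\sigma=\bigotimes_j\sigma_j$ and $\|\sigma_j\|_1\le4|\mathrm{Tr}\,\sigma_j|$. Each has modulus at most $2^{|B|}N$. It suffices to compute each to relative error $\delta4^{-|B|}\ge\delta^6$.

*Step 3: cluster expansion.* Normalize so that $\mathrm{Tr}\,\sigma_j=1$. For a set $S$ of supports, let $G_S$ keep only the terms in $S$, and define
$$\omega(S)=\sum_{S'\subseteq S}(-1)^{|S\setminus S'|}\,\mathrm{Tr}[G_{S'}\sigma].$$
Then $\mathrm{Tr}[G\sigma]=\sum_S\omega(S)$, and $\omega$ factorizes over connected components. In the power series of $G_S$, the alternating sum keeps exactly the monomials that use every element of $S$. Hence
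$$|\omega(S)|\le4^{q|S|}(e^\tau-1)^{|S|}\le(2\tau4^q)^{|S|}\le\Big(e^3\mathfrak d\tbinom q2\Big)^{-|S|}.$$
Each weight involves at most $q|S|$ sites, so Fact 1 applies. ∎

## Appendix C: Proofs of Theorems 1 and 2

*Proof of Theorem 1.* Attach an ancilla in $|0\rangle$ to each site and dilate $O_j$ to a unitary. We may therefore assume that $O$ is a product unitary. Then $U^\dagger OU=GO$ with $G=U^\dagger(OUO^\dagger)$. The Hamiltonians $OH^{(l)}O^\dagger$ have the same supports as before, so $G$ satisfies Lemma 1 with $N=1$. Each $O|x_r\rangle$ is a product state. Compute all $R^2$ amplitudes with $\delta=\epsilon/A^2$. ∎

*Proof of Theorem 2.* Put
$$m=\Big\lceil\frac{2\ln^2(10/\gamma)}{\tau\epsilon}\Big\rceil,\qquad b=\frac\tau m,\qquad Z(\beta)=\langle\psi|e^{-\beta H}|\psi\rangle.$$
Let $C_m$ be the Chebyshev polynomial of degree $m$, and write $C_m(2y-1)=\sum_jc_jy^j$. Its roots in $y$ are positive, so the coefficients alternate and $\sum_j|c_j|=|C_m(-3)|\le6^m$. Define
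$$F(E)=\langle\psi|C_m\big(2e^{-b(H-E)}-1\big)|\psi\rangle=\sum_{j=0}^mc_je^{jbE}Z(jb).$$

If $E\le E_0$, the argument of $C_m$ has spectrum in $[-1,1]$, so $|F(E)|\le1$.

Suppose instead that $E\in[E_0+3\epsilon/4,E_0+\epsilon]$. On the promised eigenvalues the argument is at least $1+b\epsilon/2$. For $x\in[0,1]$ we have $C_m(1+x)\ge\frac12e^{m\sqrt x}$. On these eigenvalues, therefore, $C_m\ge\frac12e^{\sqrt{m\tau\epsilon/2}}\ge5/\gamma$. On all others $C_m\ge-1$. Hence $F(E)\ge4$.

Since $\|e^{-\beta H}\|=e^{-\beta E_0}$, Lemma 1 gives each $Z(jb)$ to error $\frac136^{-m}e^{-jbE_0}$ in time $\mathrm{poly}(n,R,A,6^m)$. This does not require knowing $E_0$. For every $E\le E_0+\epsilon$, the resulting estimate $\hat F(E)$ has error at most $e^\tau/3<1$.

Scan $E$ upward from $-\mathfrak dn$ in steps of $\epsilon/4$, and stop when $\mathrm{Re}\,\hat F(E)>5/2$. The two cases show that the scan stops in $(E_0,E_0+\epsilon]$. ∎

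## Appendix D: The collective clock

Start from a circuit of width $w$ and depth $d$. After each layer, swap every qubit into a fresh one. The new circuit $U$ has $2d$ layers and $M\le2dw$ gates. Every qubit meets between one and three gates, and the abandoned qubits end in $|0\rangle$.

### 1. Clock configurations

Fix a constant $D\ge1$ with $D+1$ a power of two. Take the complete binary tree $V$ with root $r$ and depth $h=\lceil\log_2M\rceil$. Assign the gates to distinct leaves. Set
$$\theta_j=j(Dh+1),\qquad T=\theta_{2d}+Dh,\qquad T_v=T-D\cdot\mathrm{depth}(v).$$
Throughout, $p$ denotes the parent of $v$.

A *height function* is a map $s:V\to\mathbb Z$ with $t:=s_r\in\{0,\dots,T\}$ and lags $\ell_v:=s_p-s_v\in\{0,\dots,D\}$. The time $t$ and the lags are free coordinates. The *slice* $\Omega_t$ of height functions with a given $t$ has $\mathcal N=(D+1)^{|V|-1}$ elements. Let $\Pi_t$ project onto this slice, and let $|u_t\rangle$ be its uniform superposition.

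To store $s$, put
$$\sigma_v=\min(\max(s_v,0),T_v),\qquad y_v=s_v-\sigma_v,\qquad e_v=y_v-y_p.$$
Store $\sigma_v$ in unary, as bits $b_{v,j}=[\sigma_v\ge j]$ for $1\le j\le T_v$. For $v\ne r$, store $e_v+D$ in binary on $1+\log_2(D+1)$ qubits. Call a string *valid* if it passes these local checks:

1. $b_{v,j+1}\le b_{v,j}$.
2. $b_{p,j+D}\le b_{v,j}\le b_{p,j}$.
3. $|e_v|\le D$. If $e_v<0$, then $b_{v,1}=b_{p,D+e_v+1}=0$. If $e_v>0$, then $b_{v,T_v}=b_{p,T_v+e_v}=1$.

**Lemma 2.** *The valid strings are exactly the encodings of height functions. Moreover, $|u_0\rangle$ is a product of $|0\rangle$ and $|+\rangle$ qubits.*

*Proof.* Take a height function. It satisfies $0\le\sigma_p-\sigma_v\le D$, which gives check 2, and
$$\ell_v=\sigma_p-\sigma_v-e_v.\tag{1}$$
In particular $|e_v|\le D$. If $y_p<0$ then $y_v\le y_p$, and if $y_p>0$ then $y_v\ge y_p$. So $e_v<0$ forces $y_v<0$ and $\sigma_v=0$, while $e_v>0$ forces $y_v>0$ and $\sigma_v=T_v$. Together with Eq. (1), this gives check 3.

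Conversely, take a valid string. Define the lags by Eq. (1), and set $s_r=\sigma_r$. Checks 2 and 3 put the lags in $\{0,\dots,D\}$. With $y_v=s_v-\sigma_v$ we have $y_r=0$ and $y_v=y_p+e_v$.

We claim that $y_v<0$ implies $\sigma_v=0$. Indeed, either $e_v<0$ and check 3 applies, or $y_p<0$, and then $\sigma_p=0$ by induction and check 2 applies. In the same way, $y_v>0$ implies $\sigma_v=T_v$. Hence the string encodes $s$.

On $\Omega_0$ all unary bits vanish, and the numbers $e_v+D=D-\ell_v$ range freely over $\{0,\dots,D\}$. This gives the last claim. ∎

### 2. The Hamiltonian

We join two valid strings by an edge for each of the following *moves* that relates them:

- (a) Flip one unary bit from 0 to 1.
- (b) Increase $e_v$ by one, and decrease $e_c$ by one for each child $c$ of $v$.
- (c) Increase a single $e_v$ by one.

Moves (a) and (b) are exactly the operations $s_v\mapsto s_v+1$. On $\Omega_T$ we have $\sigma_v=T_v$ and $e_v=D-\ell_v$, so moves (c) change each lag separately. They make $\Omega_T$ a product of paths on $D+1$ vertices. The Laplacian of this product has gap at least
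$$g:=(D+1)^{-2}.$$

A gate of layer $j$ at leaf $v$ is *executed* when $b_{v,\theta_j}=1$. Let $U(s)$ be the product of the executed gates in circuit order. Two leaves differ in height by at most $Dh$. So whenever a gate of layer $j$ changes status, all earlier layers are executed and no later gate is. Executing a gate $Q$ therefore maps $U(s)$ to $QU(s)$. Also $U(s)=1$ on $\Omega_0$ and $U(s)=U$ on $\Omega_T$.

Choose weights $\rho_t\ge1$. For each move, consider the qubits of all checks that involve a qubit it changes. For every transition $a\to a'$ of these qubits that satisfies those checks before and after, add the term $Y^\dagger Y$ with
$$Y=\alpha\langle a|\otimes1-\alpha'\langle a'|\otimes Q^\dagger.$$
Here $Q$ is the gate executed by the move, or the identity if there is none. We take $(\alpha,\alpha')=(\rho_t^{-1/2},\rho_{t+1}^{-1/2})$ for the root move $t\to t+1$, and $\alpha=\alpha'=1$ otherwise. Call the sum $H_{\rm prop}$. Let $H_{\rm chk}$ count the violated checks.

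Grouped by move, the terms have norm at most 4, and their locality and degree depend only on $D$. Dividing by 4 restores our normalization and only rescales energies, so we ignore it. The construction uses $O(MT)$ qubits.

No move changes the set of violated checks. Hence the valid subspace is invariant, and $H_{\rm chk}+H_{\rm prop}\ge1$ on its complement. On the valid subspace, $W=\sum_s|s\rangle\langle s|\otimes U(s)$ satisfies $W^\dagger H_{\rm prop}W=H_{\rm clk}\otimes1$. Writing $\varphi(s)=\sqrt{\rho_t}\,f(s)$ for $s\in\Omega_t$,
$$\langle\varphi|H_{\rm clk}|\varphi\rangle=\sum_{\text{edges }\{s,s'\}}c(s,s')\,|f(s)-f(s')|^2.\tag{2}$$
Here $c=\rho_t$ inside $\Omega_t$, and $c=1$ between slices.

### 3. A Poincaré inequality

Let $\mathcal E(f)$ be the sum in Eq. (2) with $c=1$, and let $\mathcal E_t(f)$ be its part inside $\Omega_t$. Let $\bar f_t$ be the mean of $f$ on $\Omega_t$. Put
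$$\kappa=1+1/D,\qquad\Lambda=2^{h+1}\kappa^{2h+2}=O(M^{1+3/D}).$$

**Lemma 3.** *For every $f$ and every $t$,*
$$\text{(i)}\quad\sum_{s\in\Omega_t}|f(s)-\bar f_t|^2\le\frac\Lambda g\,\mathcal E_t(f),\qquad\qquad\text{(ii)}\quad\mathcal N\,|\bar f_t-\bar f_0|^2\le T\Lambda\,\mathcal E(f).$$

*Proof.* We use a randomized path comparison [20]. Let $S_v$ raise the whole subtree $V_v$ below $v$ by one. It lowers $\ell_v$ by one, or increases $t$ if $v=r$, and changes no other coordinate. Let $X_v$ raise only $v$. It acts as $S_v$ and also increases the lags of both children. Define
$$\xi_v^2=\sum_s|f(S_vs)-f(s)|^2,\qquad\zeta_v^2=\sum_s|f(X_vs)-f(s)|^2,$$
where each sum runs over those $s$ on which the operation is defined. At a leaf, $\xi_v=\zeta_v$. For a vertex with children $c,c'$, we claim that
$$\xi_v\le\kappa\,(\zeta_v+\xi_c+\xi_{c'}).\tag{3}$$

Given $s$, independently call each child *early* with probability equal to its lag divided by $D$, and *late* otherwise. Go from $s$ to $S_vs$ by shifting the subtrees of the early children, then applying $X_v$, then shifting the subtrees of the late children. Within each group take $c$ before $c'$. An early child has lag at least 1, and a late child has lag at most $D-1$, so every step is defined.

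Fix a configuration $s^*$. We bound the probability, summed over starting points $s$, that a given step is taken at $s^*$.

- *The step $X_v$.* A child with lag $j$ in $s^*$ was either early with initial lag $j+1$, or late with initial lag $j$. Its weight is at most $\frac{j+1}D+1-\frac jD=\kappa$. The two children give $\kappa^2$.
- *The shift of a child with lag $j$ in $s^*$.* This child was either early with initial lag $j$, or late with initial lag $j-1$. Its weight is at most $\frac jD+1-\frac{j-1}D=\kappa$. In either case the initial coordinate of $v$ is determined. The sibling, with lag $j'$ in $s^*$, contributes at most one of $1$, $\frac{j'+1}D+1-\frac{j'}D$ or $\frac{j'}D+1-\frac{j'-1}D$. The total is again at most $\kappa^2$.

Minkowski's inequality, applied to the three steps of the path, now gives Eq. (3). Iterating it and applying Cauchy–Schwarz,
$$\xi_v^2\le\kappa^{2h+2}|V_v|\sum_{u\in V_v}\zeta_u^2.\tag{4}$$

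For $v\ne r$, the argument stays within each slice. The sizes of the proper subtrees containing a given $u$ sum to less than $2^{h+1}$. So on $\Omega_t$ we have $\sum_{v\ne r}\xi_v^2\le\Lambda\mathcal E_t(f)$. The left side is the Laplacian form of the product of paths in the lag coordinates, whose gap is at least $g$. This proves (i).

For $v=r$, Eq. (4) gives $\mathcal N\sum_t|\bar f_{t+1}-\bar f_t|^2\le\xi_r^2\le\Lambda\mathcal E(f)$. Cauchy–Schwarz then proves (ii). ∎

When $d=w^{o(1)}$, the relevant size parameter satisfies
$$\Lambda T^2=O(w^{1+4/D}).\tag{5}$$

## Appendix E: Proof of Theorem 3

**Theorem 5** (Formal version of Theorem 3). *Given a circuit as in Hypothesis A, one can construct in polynomial time an instance of Problem 2 with a product guiding state, $\gamma=1/4$ and $1/\epsilon=O(\Lambda T^2)$. Its ground state is unique, with gap at least $\epsilon$. Its solution decides whether the circuit accepts.*

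*Proof.* Take $\rho_0=\rho_T=T$ and all other weights equal to 1, so that $\sum_t\rho_t=3T-1$. Put $\Delta=[2\Lambda(g^{-1}+3T^2)]^{-1}$. By Lemma 3 and Eq. (2),
$$\sum_t\rho_t\sum_{s\in\Omega_t}|f(s)-\bar f_0|^2\le\frac{\langle\varphi|H_{\rm clk}|\varphi\rangle}{2\Delta}.$$
So $H_{\rm clk}$ has a unique zero mode and gap at least $2\Delta$. Moreover, $\langle\varphi|\Pi_0|\varphi\rangle\ge T\mathcal N|\bar f_0|^2$, and therefore
$$\|\varphi\|^2\le\Delta^{-1}\langle\varphi|H_{\rm clk}|\varphi\rangle+6\langle\varphi|\Pi_0|\varphi\rangle.$$
Since $\Delta\le1/6$, this gives $H_{\rm clk}+\Pi_0\ge\Delta$.

Let $H_{\rm in}$ penalize each data qubit that is in $|1\rangle$ before its first gate is executed. On the valid subspace it commutes with $W$ and dominates $\Pi_0\otimes(1-|0\cdots0\rangle\langle0\cdots0|)$. Hence $H_0=H_{\rm chk}+H_{\rm prop}+H_{\rm in}$ has a unique zero mode $\chi$ and gap at least $\Delta$.

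Let $H_{\rm out}$ project onto $b_{r,T}=1$ and a rejecting output qubit. Set $H=H_0+\lambda H_{\rm out}$ with $\lambda=\Delta/100$. If the circuit rejects with probability $p_{\rm rej}$, then
$$a:=\langle\chi|H_{\rm out}|\chi\rangle=\frac{p_{\rm rej}\,T}{3T-1}\le\frac12.$$
A unit vector whose component orthogonal to $\chi$ has norm $\beta$ has energy at least
$$\Delta\beta^2+\lambda(a-\beta^2-2\beta)\ge\lambda(a-1/99).$$
Thus $\lambda(a-1/99)\le E_0\le\lambda a$. The values of $a$ in the two promised cases differ by at least $1/9$, so $\epsilon=\lambda/25$ separates them. The gap of $H$ is at least $\Delta-\lambda$.

The ground state has $\beta^2\le\lambda a/\Delta\le1/200$. The guiding state $|u_0\rangle|0\cdots0\rangle$ has amplitude at least $1/\sqrt3$ on $\chi$. Its amplitude on the ground state is therefore at least $\sqrt{0.995/3}-\sqrt{2/600}>1/2$. ∎

Take $D\ge8/\delta$. By Eq. (5), the algorithm excluded in Theorem 3 would decide the circuit in time $2^{O(w^{1-\delta/2})}$, contradicting Hypothesis A.

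For the second row of the table, pad the instance to $n=2^{\lceil\epsilon^{-1/(1+\delta)}\rceil}$ qubits. Each added qubit carries the term $|1\rangle\langle1|$ and is guided by $|0\rangle$. Polynomial time in $n$ is then $2^{O(w^{(1+4/D)/(1+\delta)})}$, which again contradicts Hypothesis A.

## Appendix F: Proof of Theorem 4

**Theorem 6** (Formal version of Theorem 4). *Take a formula and circuit as in Hypothesis B, an index $i$, and $0<\eta\le g/2$. One can construct in polynomial time an instance of Problem 2 with a product guiding state and*
$$\epsilon=\eta/4,\qquad\gamma=\frac{\eta}{600}\,e^{-4T\sqrt{\eta\Lambda}}.$$
*Its ground state is unique, with gap at least $0.99\eta$. Its solution gives bit $i$ of the satisfying assignment.*

*Proof.* Add unit clauses that force the abandoned qubits to 0. Let $z^*$ be the unique satisfying assignment of all data qubits. Take $\rho_T=K:=100/\eta$ and all other weights equal to 1. Let $H_{\rm cl}$ penalize each violated clause once the last gates on its qubits are executed. Set
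$$H=H_{\rm chk}+H_{\rm prop}+H_{\rm cl}-\eta\,b_{r,T}\big(1+|1\rangle\langle1|_i\big).$$
The guiding state is $|u_0\rangle|0\cdots0\rangle$.

*Step 1: block structure.* On invalid strings, $H\ge1-2\eta\ge0$. On valid strings, conjugate by $\sum_s|s\rangle\langle s|\otimes U(s)U^\dagger$. The operator $UU(s)^\dagger$ is the product of the unexecuted gates, and these do not touch an active clause. So $H$ becomes block diagonal in the data string $z$. The guiding state becomes $|u_0\rangle\otimes U|0\cdots0\rangle$.

If $z\ne z^*$, some clause is violated and active throughout $\Omega_T$, so the block is nonnegative. The remaining block is
$$H_*=H_{\rm clk}-\eta_*\Pi_T,\qquad\eta_*=\eta(1+z_i^*)\le g.$$

*Step 2: spectrum.* Moves (c) give $H_{\rm clk}\ge g(\Pi_T-|u_T\rangle\langle u_T|)$. Hence $H_*\ge-\eta_*|u_T\rangle\langle u_T|$, and $H$ has at most one negative eigenvalue. Each point of $\Omega_T$ has at most one edge leaving the slice, so $\langle u_T|H_{\rm clk}|u_T\rangle\le1/K$. Therefore the normalized ground state $\varphi$ of $H_*$ satisfies
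$$-\eta_*\le E_0\le-\eta_*+\eta/100,\qquad|\langle u_T|\varphi\rangle|^2\ge0.99.$$
This proves the claims about the gap and about bit $i$.

*Step 3: a logarithmic estimate.* The graph is connected by Lemma 3, so Perron–Frobenius lets us take $\varphi>0$. We use the logarithmic test function from Moser's proof of the Harnack inequality [21]. For $s\in\Omega_t$, the eigenvalue equation reads
$$\sum_{s'}c(s,s')\big(f(s)-f(s')\big)=\rho_t\big(E_0+\eta_*[t=T]\big)f(s).$$
Divide by $f(s)$ and sum over $s$. Since $E_0+\eta_*\ge0$ and $E_0\ge-2\eta$,
$$\sum_{\text{edges}}c(s,s')\,\frac{(f(s)-f(s'))^2}{f(s)f(s')}\le2\eta T\mathcal N.$$
Put $\mu=\ln f$. The inequality $(\ln a-\ln b)^2\le(a-b)^2/(ab)$ gives
$$\sum_{\text{edges}}c(s,s')\,|\mu(s)-\mu(s')|^2\le2\eta T\mathcal N.\tag{6}$$
By Lemma 3(ii),
$$|\bar\mu_0-\bar\mu_T|\le T\sqrt{2\eta\Lambda}.\tag{7}$$

*Step 4: overlap.* Inside $\Omega_T$ we have $c=K$ and a Laplacian gap of at least $g$. By Eq. (6), the variance of $\mu$ on $\Omega_T$ is at most $2\eta T/(gK)\le\eta T/100$. So at least $3/4$ of this slice has $\mu\le\bar\mu_T+\sqrt{\eta T}/5$.

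Also $\|\varphi-u_T\|^2<0.011$, so more than $95\%$ of the slice has $\varphi\ge1/(2\sqrt{\mathcal N})$. A point in both sets shows that
$$\bar\mu_T\ge-\ln\big(2\sqrt{K\mathcal N}\big)-\sqrt{\eta T}/5.$$
Jensen's inequality and Eq. (7) now give
$$\langle u_0|\varphi\rangle=\sqrt{\mathcal N}\,\bar f_0\ge\sqrt{\mathcal N}\,e^{\bar\mu_0}\ge\frac{\sqrt\eta}{20}\,e^{-2T\sqrt{\eta\Lambda}}.$$
Squaring and multiplying by $|\langle z^*|U|0\cdots0\rangle|^2\ge2/3$ gives the stated $\gamma$. ∎

For every $\eta\in[1/w,\,g/2]$, Eq. (5) gives
$$\frac{\ln^2(2/\gamma)}\epsilon=O\big(\Lambda T^2+\eta^{-1}\ln^2(1/\eta)\big)=O(w^{1+4/D}).$$
Take $D\ge8/\delta$. The algorithm excluded in Theorem 4 would find each bit, and hence all of $z^*$, in time $2^{O(w^{1-\delta/2})}$. This contradicts Hypothesis B. The choice $\eta=g/2$ gives constant error and a constant gap, and the other choices cover the trade-off between overlap and error.

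For the last row of the table, take $\eta=g/2$ and pad to $n=\lceil1/\gamma\rceil$ qubits, so that $\log n=O(w^{1/2+2/D})$. With $D\ge16/\delta$, time $n^{O((\log n)^{1-\delta})}$ is $2^{O(w^{1-\delta/4})}$, which contradicts Hypothesis B.
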